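\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\Chat}{\hat{\mathbb C}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Hs}{\mathbb H^3}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ep}{\operatorname{Ep}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Liou}{\tilde{\mathbf S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Liouville action and renormalized volume]{A direct proof that the universal Liouville action is a renormalized volume}
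\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By comparing first variations, Bridgeman, Bromberg, Vargas Pallete and Wang proved that the universal Liouville action of a $C^{5,\alpha}$ Jordan curve is four times the renormalized volume between its Epstein--Poincar\'e surfaces. Martino extended their identity by continuity to all Weil--Petersson quasicircles. We give a short proof that treats all Weil--Petersson quasicircles at once. It consists of a pointwise identity between $2$-forms and Stokes' theorem. The curve is neither deformed nor approximated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A conformal metric on a domain of $\Chat=\partial\Hs$ selects a horosphere at each point of the domain. The envelope of these horospheres is the Epstein surface of the metric \cite{Epstein}. Let $\gamma\subset\CC$ be a Jordan curve, with interior $\Omega$ and exterior $\Omega^*\ni\infty$. The Poincar\'e metrics of $\Omega$ and $\Omega^*$ give two \emph{Epstein--Poincar\'e surfaces} $\Sigma_\Omega$ and $\Sigma_{\Omega^*}$, both with ideal boundary $\gamma$. Bridgeman, Bromberg, Vargas Pallete and Wang \cite{BBVW} introduced the signed volume $V(\gamma)$ between them (see Definition~\ref{df:volume}) and the \emph{renormalized volume}
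\[
V_R(\gamma):=V(\gamma)-\frac12\int_{\Sigma_\Omega\cup\Sigma_{\Omega^*}}H\,\dd a,
\]
where $H$ is the mean curvature and $\dd a$ is the signed area form.

Let $\D$ be the unit disk and $\D^*=\Chat\smallsetminus\overline\D$. Choose conformal maps $f:\D\to\Omega$ and $g:\D^*\to\Omega^*$ with $g(\infty)=\infty$. The \emph{universal Liouville action} of Takhtajan and Teo \cite{TT06} is
\begin{equation}\label{eq:action}
\Liou(\gamma):=\int_\D\Big|\frac{f''}{f'}\Big|^2\dd^2\zeta+\int_{\D^*}\Big|\frac{g''}{g'}\Big|^2\dd^2\zeta+4\pi\log\Big|\frac{f'(0)}{g'(\infty)}\Big|,
\end{equation}
where $\dd^2\zeta$ is the Euclidean area form. It is finite exactly for Weil--Petersson quasicircles, and it equals $\pi$ times the Loewner energy \cite{Wang}. For a curve through $\infty$, both $\Liou$ and $V_R$ are defined by first moving the curve into $\CC$ with a M\"obius map, so we only consider $\gamma\subset\CC$.

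The purpose of this paper is to give a direct proof of the following theorem.

\begin{thm}[See Section~\ref{sec:proof}]\label{thm:main}
For every Weil--Petersson quasicircle $\gamma$, the limit defining $V(\gamma)$ exists and is finite, and
\[
\Liou(\gamma)=4V_R(\gamma).
\]
\end{thm}

Curves of class $C^{5,\alpha}$ are Weil--Petersson by Kellogg's theorem. Hence Theorem~\ref{thm:main} contains the main result of \cite{BBVW}, which is the equality for $C^{5,\alpha}$ curves together with the inequality $\Liou\ge4V_R$ for all Weil--Petersson quasicircles. The equality in general was first obtained by Martino \cite[Cor.\,1.2]{Martino}. Our contribution is the proof.

Here is the idea. In upper half-space coordinates $(X,Y,\xi)$, the volume above a surface is the integral of $\frac12\xi^{-2}\dd X\wedge\dd Y$ over the surface. We show in Proposition~\ref{prop:identity} that on $\Sigma_\Omega$, parametrized by $\zeta\in\D\smallsetminus\{0\}$,
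\begin{equation}\label{eq:intro}
\frac{\dd X\wedge\dd Y}{\xi^2}=H\,\dd a+\frac12\Big(\Big|\frac{f''}{f'}+\frac1\zeta\Big|^2-\frac1{|\zeta|^2}\Big)\dd^2\zeta+\dd\beta
\end{equation}
for an explicit $1$-form $\beta$, and that the same holds on $\Sigma_{\Omega^*}$ with $g$ in place of $f$. The middle term produces the two integrals in \eqref{eq:action}. The periods of $\beta$ at $0$ and $\infty$ produce the logarithm. When the volume is cut off at height $\eps$, the two surfaces also contribute divergent constants, which do not depend on the curve and cancel each other.

\medskip

We now compare this with earlier work. The proof in \cite{BBVW} deforms $\gamma$ to a circle. It uses the second order contact of the two surfaces along $\gamma$, a Schl\"afli formula for regions with corners and non-immersed faces, and the first variation of $\Liou$ from \cite{TT06}. The inequality for rough curves then comes from approximation by equipotentials. Luo \cite{Luo} extends the variational method to multiply connected domains. Martino \cite{Martino} proves that $V_R$ is continuous in the Weil--Petersson topology and deduces the general equality from the smooth case in \cite{BBVW}. None of these results is needed below.

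Our starting point is shared with \cite{Martino}. The reduction of the truncated volume to a surface integral, the last formula in Lemma~\ref{lem:forms}, and the weight $\chi_\eps$ of Section~\ref{sec:volume} (up to normalization) appear in \cite[Sec.\,3 and 4.1]{Martino}, and we reprove what we use. There the integrand is expanded around that of the circle, and the linear term is controlled through a monotonicity formula for the Poisson semigroup. The exact identity \eqref{eq:intro} lets us evaluate the integral instead, and so replaces both the variational argument and the continuity argument. The idea of extracting a Liouville action from a primitive of the volume form goes back to Krasnov \cite{Krasnov} and Takhtajan--Teo \cite{TT03}, who treat Kleinian groups with compact conformal boundary; see also \cite{KS}. A different expression of $\Liou$ through $W$-volumes, for $C^{2,\alpha}$ curves, is due to Brock and Vargas Pallete \cite{BV}.

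\medskip

Section~\ref{sec:WP} fixes notation and records the estimates on $f$ and $g$ that we need. Section~\ref{sec:epstein} computes the differential of the Epstein map, and Section~\ref{sec:volume} writes the volume as a surface integral. In Section~\ref{sec:identity} we prove \eqref{eq:intro} and integrate it.

\section{Weil--Petersson quasicircles}\label{sec:WP}

From now on, $\gamma\subset\CC$ is a Weil--Petersson quasicircle. This means that $\gamma$ is a quasicircle and both integrals in \eqref{eq:action} are finite \cite[Thm.\,II.1.12]{TT06}. Like every quasicircle, $\gamma$ has zero area.

To treat both sides of $\gamma$ together, we let $(h,U)$ stand for either $(f,\D)$ or $(g,\D^*)$. For $\zeta=te^{i\theta}\in U$, put
\[
\lambda=1-t^2,\qquad N=\frac{h''}{h'},\qquad \Sch(h)=N'-\frac12N^2,\qquad s=\frac14\lambda^2|\Sch(h)|.
\]
We write $A=U\cap\{1/2<t<2\}$, and $C_t$ for the counterclockwise circle $|\zeta|=t$. Functions and forms on $h(U)$ are identified with their pullbacks by $z=h(\zeta)$. All domains carry the complex orientation.

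The Laurent expansion of $g$ shows that $g''/g'=O(\zeta^{-3})$ at $\infty$. So $\zeta N$ is holomorphic in $U$ and vanishes at $0$, respectively $\infty$. Consequently,
\begin{equation}\label{eq:mean}
\int_{C_t}\zeta N\,\dd\theta=0\qquad\text{whenever } C_t\subset U.
\end{equation}
We also recall the Kraus--Nehari bound $s\le3/2$, valid for all univalent $h$ \cite[Sec.\,II.1]{Lehto}.

\begin{lemma}\label{lem:L2}
The function $\lambda N$ is bounded on $U$, and $\lambda N'$ and $\lambda\Sch(h)$ belong to $L^2(U)$.
\end{lemma}

\begin{proof}
The mean value inequality gives $\pi(1-t)^2|N(\zeta)|^2\le\int_U|N|^2\dd^2\zeta$. Together with the decay of $N$ at $\infty$, this bounds $\lambda N$. Next, $N$ is a series in the monomials $\zeta^n$, with $n\ge0$ if $U=\D$ and $n\le-3$ if $U=\D^*$. For these $n$,
\[
\int_U\lambda^2|n\zeta^{n-1}|^2\dd^2\zeta=\frac{2n}{n+2}\int_U|\zeta^n|^2\dd^2\zeta .
\]
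By orthogonality, $\|\lambda N'\|_2^2\le6\|N\|_2^2$. Finally, $\lambda\Sch(h)=\lambda N'-\frac12(\lambda N)N$.
\end{proof}

\section{Epstein--Poincar\'e surfaces in the upper half-space}\label{sec:epstein}

We use the model $\Hs=\{(Z,\xi):Z=X+iY\in\CC,\ \xi>0\}$, with volume form $\vol=\xi^{-3}\dd X\wedge\dd Y\wedge\dd\xi$. The Poincar\'e metric of $h(U)$ is $r^{-2}|\dd z|^2$, where
\[
r=\tfrac12|\lambda h'|.
\]
Its area form is $\dd\hat a=r^{-2}\dd^2z=4\lambda^{-2}\dd^2\zeta$. Identifying $\CC$ with $\R^2$ and taking the gradient in $z$, set
\[
\psi=-\nabla r=-2r_{\bar z},\qquad q=1+|\psi|^2,\qquad \nu=\frac1q\,(2\psi,\,2-q)\in\CC\times\R .
\]
The \emph{Epstein--Poincar\'e map} is
\begin{equation}\label{eq:Ep}
\Ep(z)=(Z,\xi)=(z+\xi\psi,\ \xi),\qquad \xi=\frac{2r}{q},
\end{equation}
and its hyperbolic unit normal is $\vec n=\xi\nu$; see \cite{Epstein} or \cite[Sec.\,3.3]{BBVW}. Epstein's construction commutes with M\"obius maps, so $\Ep$ is also a smooth map into $\Hs$ near $\infty\in\Omega^*$. By Koebe's theorem, $|\Ep(z)-(z,0)|\le2r\le4\dist(z,\gamma)$. Setting $\Ep(z)=(z,0)$ on $\gamma$ therefore gives a continuous map $\Ep:\Chat\to\CC\times[0,\infty)$, smooth off $\gamma$. It parametrizes $\Sigma_\Omega$ over $\Omega$ and $\Sigma_{\Omega^*}$ over $\Omega^*$.

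The signed area form is $\dd a=\vol(\dd\Ep\,\cdot,\dd\Ep\,\cdot,\vec n)$, and $H$ is half the trace of the shape operator $-\nabla\vec n$. The form $H\dd a$ is extended by continuity to the points where $\Ep$ is not an immersion. The first two formulas below go back to Epstein \cite{Epstein}, and the third is \cite[Lem.\,3.1]{Martino}.

\begin{lemma}\label{lem:forms}
The differential of $z\mapsto\psi$ is symmetric, with eigenvalues
\begin{equation}\label{eq:eigen}
m_\pm=\frac1r\Big(1-\frac q2\pm s\Big).
\end{equation}
Moreover,
\[
\dd a=(1-s^2)\,\dd\hat a,\qquad H\dd a=s^2\,\dd\hat a,\qquad \frac{\dd X\wedge\dd Y}{\xi^2}=\frac{2-q}{q}\,(1-s^2)\,\dd\hat a .
\]
\end{lemma}

\begin{proof}
The function $\varphi=-2\log r$ satisfies the classical identities $\varphi_{z\bar z}=\frac12e^\varphi$ and $\varphi_{zz}-\frac12\varphi_z^2=\Sch(h^{-1})$. In terms of $r$, they give $r\Delta r=q-2$ and $2r|r_{zz}|=s$. The Hessian of $r$ has eigenvalues $\frac12\Delta r\mp2|r_{zz}|$, and \eqref{eq:eigen} follows. Let $(e_+,e_-)$ be a positive orthonormal basis of corresponding eigenvectors.

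The Euclidean reflection of $\R^3$ in the plane orthogonal to $(\psi,1)$ sends the downward unit vector to $\nu$. It sends a horizontal vector $v\in\CC$ to
\[
Rv=(v,0)-\frac2q\langle\psi,v\rangle\,(\psi,1).
\]
Hence $(Re_+,Re_-,\nu)$ is a positive Euclidean orthonormal frame. Differentiating $q\xi=2r$ gives $\dd\xi=-\frac2q\langle\psi,\dd z+\xi\,\dd\psi\rangle$. With this, the differentials of $\Ep$ and $\nu$ are
\[
\dd\Ep=R(\dd z+\xi\,\dd\psi),\qquad \dd\nu=\frac2q\,R\,\dd\psi .
\]
The hyperbolic covariant derivative of the normal is $\nabla\vec n=\xi\,\dd\nu-\nu_3\,\dd\Ep$, where $\nu_3=(2-q)/q$. Substituting \eqref{eq:eigen}, we find
\[
\dd\Ep(e_\pm)=\frac{1\pm s}{r}\,\xi Re_\pm,\qquad \nabla_{e_\pm}\vec n=\pm\frac sr\,\xi Re_\pm .
\]
The vectors $\xi Re_\pm$ are orthonormal in $\Hs$, so $\dd a=(1-s^2)\dd\hat a$. Where $s\ne1$, the principal curvatures are $\mp s/(1\pm s)$, so $H=s^2/(1-s^2)$. Vertical projection gives $\xi^{-2}\dd X\wedge\dd Y=\nu_3\,\dd a$.
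\end{proof}

In particular, $H\dd a=\frac14\lambda^2|\Sch(h)|^2\dd^2\zeta$ is integrable, by Lemma~\ref{lem:L2}.

\section{The volume as a surface integral}\label{sec:volume}

Fix a smooth function $\eta:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $\Phi$ be a continuous extension of $\Ep$ to the closed ball $\overline{\Hs}$ that maps $\overline{\Hs}\smallsetminus\gamma$ smoothly into $\Hs$. For example, extend the three coordinates of $\Ep$ as Euclidean harmonic functions in the ball model.

\begin{df}[{\cite[Sec.\,4.2]{BBVW}}]\label{df:volume}
The \emph{signed volume} between $\Sigma_\Omega$ and $\Sigma_{\Omega^*}$ is
\[
V(\gamma):=\lim_{\eps\to0+}V_\eps,\qquad\text{where}\quad V_\eps:=\int_{\Hs}\Phi^*\big(\eta(\xi/\eps)\vol\big).
\]
\end{df}

The number $V_\eps$ is the integral of $\eta(\xi/\eps)\vol$ weighted by the degree of $\Phi$, so it does not depend on the choice of extension. For $x\ge0$, define
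\[
F_\eps(x)=\int_x^\infty\eta(y/\eps)\,\frac{\dd y}{y^3},\qquad \chi_\eps(x)=2x^2F_\eps(x).
\]
Then $0\le\chi_\eps\le1$, and $\chi_\eps(x)=1$ for $x\ge2\eps$.

\begin{lemma}\label{lem:volume}
For every $\eps>0$,
\[
2V_\eps=\int_{\Omega\cup\Omega^*}\chi_\eps(\xi)\,\frac{\dd X\wedge\dd Y}{\xi^2},
\]
and the integral converges absolutely.
\end{lemma}

\begin{proof}
The form $(F_\eps(0)-F_\eps(\xi))\,\dd X\wedge\dd Y$ on $\Hs$ is a primitive of $\eta(\xi/\eps)\vol$. It vanishes for $\xi\le\eps$, so its pullback by $\Phi$ vanishes near $\gamma$. The boundary orientation of $\Chat$ is opposite to the complex one, so Stokes' theorem gives
\[
V_\eps=\int_{\Omega\cup\Omega^*}\big(F_\eps(\xi)-F_\eps(0)\big)\,\dd X\wedge\dd Y .
\]
As $F_\eps$ is bounded, it remains to show that $\dd X\wedge\dd Y$ is integrable on $\Omega\cup\Omega^*$, with integral zero.

This form is smooth near $\infty$. It is bounded by $5\,\dd^2z$ by Lemma~\ref{lem:forms}, because $\xi\le2r$ and $s\le3/2$. So it is integrable. The continuous map $Z:\Chat\to\CC\subset\Chat$ is not onto, so it has degree zero. It is smooth off $\gamma$, and $Z(\gamma)=\gamma$ has zero area. By Sard's theorem, almost every point of $\CC$ is thus a regular value with no preimage on $\gamma$, and its signed number of preimages is zero. The area formula now gives $\int_{\Omega\cup\Omega^*}\dd X\wedge\dd Y=0$.
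\end{proof}

\section{From the volume to the universal Liouville action}\label{sec:identity}

\subsection{A pointwise identity}

Consider the smooth $1$-form on $\CC$
\[
\sigma=\log(1+|w|^2)\,\dd\arg w=\frac{\log(1+|w|^2)}{|w|^2}\,\Im(\bar w\,\dd w).
\]
Its coefficients are bounded, and $\dd\sigma=2(1+|w|^2)^{-1}\dd^2w$. On $U\smallsetminus\{0,\infty\}$, define a closed $1$-form $\tau$ and a function $p$ by
\[
\tau=\dd\arg(\zeta h'),\qquad p=t-\frac{\lambda}{2t}\,\overline{\zeta N}.
\]
Differentiating $r=\frac12|\lambda h'|$ gives
\[
\psi=\pm\frac{h'}{|h'|}\Big(\zeta-\frac\lambda2\,\overline N\Big)=\pm\frac{\zeta h'}{|\zeta h'|}\,p,
\]
where the sign is that of $\lambda$. Thus $p$ is the vector $\psi$ read in a frame that turns with the curves $h(C_t)$. It follows that $q=1+|p|^2$ and $\psi^*\sigma=p^*\sigma+(\log q)\,\tau$. Since $2r=q\xi$, we have two expressions for the same $1$-form:
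\begin{equation}\label{eq:beta}
\beta:=\psi^*\sigma-\log(2r)\,\tau=p^*\sigma-(\log\xi)\,\tau .
\end{equation}

\begin{prop}\label{prop:identity}
On $U\smallsetminus\{0,\infty\}$,
\begin{equation}\label{eq:identity}
\frac{\dd X\wedge\dd Y}{\xi^2}=H\dd a+\Lambda+\dd\beta,\qquad\text{where}\quad\Lambda:=\frac12\Big(\Big|N+\frac1\zeta\Big|^2-\frac1{t^2}\Big)\dd^2\zeta .
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:forms},
\begin{align*}
\frac{\dd X\wedge\dd Y}{\xi^2}-H\dd a&=\Big(\frac{2-q}{q}-\frac{2s^2}{q}\Big)\dd\hat a,\\
\psi^*\dd\sigma=\frac2q\,m_+m_-\,\dd^2z&=\Big(\frac{(2-q)^2}{2q}-\frac{2s^2}{q}\Big)\dd\hat a .
\end{align*}
The Schwarzian terms cancel when we subtract, leaving
\begin{equation}\label{eq:step1}
\frac{\dd X\wedge\dd Y}{\xi^2}-H\dd a-\psi^*\dd\sigma=\frac12\big(1-|\psi|^2\big)\,\dd\hat a .
\end{equation}
Now write $\dd\log r=\Re(u\,\dd\zeta)$ and $\tau=\Im(v\,\dd\zeta)$, where
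\[
u=N-\frac{2\bar\zeta}{\lambda},\qquad v=N+\frac1\zeta .
\]
Then $|\psi|^2\dd\hat a=|u|^2\dd^2\zeta$ and $\dd\log r\wedge\tau=\Re(u\bar v)\,\dd^2\zeta$. Also $|u-v|^2=4\lambda^{-2}+t^{-2}$, so $\dd\hat a=(|u-v|^2-t^{-2})\,\dd^2\zeta$. Therefore
\begin{align*}
\frac12\big(1-|\psi|^2\big)\dd\hat a+\dd\log r\wedge\tau
&=\frac12\big(|u-v|^2-t^{-2}-|u|^2+2\Re(u\bar v)\big)\dd^2\zeta\\
&=\frac12\big(|v|^2-t^{-2}\big)\dd^2\zeta=\Lambda .
\end{align*}
Combining this with \eqref{eq:step1} and $\dd\beta=\psi^*\dd\sigma-\dd\log r\wedge\tau$ proves \eqref{eq:identity}.
\end{proof}

We can also write $\Lambda=\big(\frac12|N|^2+t^{-2}\Re(\zeta N)\big)\dd^2\zeta$. Both terms are integrable on $U$, since $N$ is in $L^2$, is bounded near $0$, and is $O(t^{-3})$ near $\infty$. So \eqref{eq:mean} gives
\begin{equation}\label{eq:Lambda}
\int_U\Lambda=\frac12\int_U|N|^2\dd^2\zeta,\qquad \int_{C_t}\tau=\int_{C_t}\Re(1+\zeta N)\,\dd\theta=2\pi .
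\end{equation}

\begin{ex}
For the unit circle and $h(\zeta)=\zeta$, the forms $H\dd a$, $\Lambda$ and $p^*\sigma$ vanish, and $\tau=\dd\theta$. Then \eqref{eq:identity} reads $\dd X\wedge\dd Y=-\xi\,\dd\xi\wedge\dd\theta$, as it should on the hemisphere $|Z|^2+\xi^2=1$.
\end{ex}

\subsection{Boundary terms}

We first compute the periods of $\beta$ at the two punctures.

\begin{lemma}\label{lem:punctures}
We have
\[
\lim_{t\to0}\int_{C_t}\beta=-2\pi\log|f'(0)|,\qquad \lim_{t\to\infty}\int_{C_t}\beta=-2\pi\log|g'(\infty)| .
\]
\end{lemma}

\begin{proof}
In both limits, $\tau=(1+o(1))\,\dd\theta$ along $C_t$. At $0$, use the first expression in \eqref{eq:beta}. The form $\psi^*\sigma$ is smooth there, and $2r\to|f'(0)|$.

At $\infty$, use the second expression. Since $\zeta N=O(\zeta^{-2})$, we have $p=t+O(1/t)$ and $\partial_\theta p=O(1/t)$. As $\sigma$ is bounded, $\int_{C_t}p^*\sigma\to0$. Moreover, $\xi=(t^2-1)|g'|/(1+|p|^2)\to|g'(\infty)|$.
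\end{proof}

Near the unit circle, we adapt $\beta$ to the cutoff. Define
\[
L_\eps(x)=\int_0^x\chi_\eps(y)\,\frac{\dd y}{y},\qquad \beta_\eps=p^*\sigma-L_\eps(\xi)\,\tau .
\]
Then $0\le L_\eps(x)\le F_\eps(0)\,x^2$. For $x\ge2\eps$ we have $L_\eps(x)=\log x+c_\eps$, with a constant $c_\eps$ that depends only on $\eps$ and $\eta$.

\begin{lemma}\label{lem:circle}
The form $p^*\dd\sigma$ is integrable on $A$. For every $\eps>0$, there are circles $C_{t_n}\subset A$ with $t_n\to1$ and $\int_{C_{t_n}}\beta_\eps\to0$.
\end{lemma}

\begin{proof}
Let $G=1+|N|+|\lambda N'|+|h'|$. It belongs to $L^2(A)$, by Lemma~\ref{lem:L2} and because $h(A)$ has finite area. In this proof, $\lesssim$ allows constants depending on $h$ and $\eps$. By the definition of $p$, on $A$ we have
\[
|p-1|\lesssim|\lambda|\,G,\qquad |\dd p|\lesssim G .
\]
Thus $|p^*\dd\sigma|\lesssim G^2$, which proves the first claim.

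Since $\lambda N$ is bounded, so are $p$ and $\lambda\tau$ on $A$. On bounded subsets of $\CC$, the form $\sigma$ differs from the exact form $(\log2)\,\dd\Im w$ by $O(|w-1|)$. Using also $\xi\le2r=|\lambda h'|$, we obtain
\[
\big|\beta_\eps-(\log2)\,\dd\Im p\big|\lesssim|p-1|\,|\dd p|+\lambda^2|h'|^2|\tau|\lesssim|\lambda|\,G^2\quad\text{on }A.
\]
The exact form integrates to zero on $C_t$, so
\[
\frac1{|1-t|}\,\Big|\int_{C_t}\beta_\eps\Big|\lesssim\int_{C_t}G^2\,\dd\theta .
\]
The right-hand side is integrable in $t$ up to $t=1$, whereas $1/|1-t|$ is not. Hence $\liminf_{t\to1}\big|\int_{C_t}\beta_\eps\big|=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Take $\eps$ so small that $\xi>2\eps$ on the compact set $U\smallsetminus A\subset\Chat$, for both choices of $U$. On this set, $\chi_\eps(\xi)=1$ and $\beta_\eps=\beta-c_\eps\tau$. Multiply \eqref{eq:identity} by $\chi_\eps(\xi)$, using the second expression in \eqref{eq:beta} and $\chi_\eps(\xi)\,\dd\log\xi=\dd L_\eps(\xi)$. This gives
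\begin{equation}\label{eq:cut}
\chi_\eps(\xi)\,\frac{\dd X\wedge\dd Y}{\xi^2}=\chi_\eps(\xi)\,(H\dd a+\Lambda)+\big(\chi_\eps(\xi)-1\big)\,p^*\dd\sigma+\dd\beta_\eps .
\end{equation}
The left-hand side is integrable on $U$ by Lemma~\ref{lem:volume}, and we have seen that $H\dd a$ and $\Lambda$ are integrable. The second term on the right vanishes outside $A$, so it is integrable by Lemma~\ref{lem:circle}. Hence $\dd\beta_\eps$ is integrable too.

Apply Stokes' theorem to $\beta_\eps$ on the annulus between $C_t$ and $C_{t_n}$. Let $n\to\infty$, and let $t\to0$ if $U=\D$ or $t\to\infty$ if $U=\D^*$. By \eqref{eq:Lambda} and Lemmas~\ref{lem:punctures} and \ref{lem:circle},
\[
\int_\D\dd\beta_\eps=2\pi\big(\log|f'(0)|+c_\eps\big),\qquad \int_{\D^*}\dd\beta_\eps=-2\pi\big(\log|g'(\infty)|+c_\eps\big).
\]

Now integrate \eqref{eq:cut} over $\D$ and over $\D^*$, and add. The left-hand side gives $2V_\eps$ by Lemma~\ref{lem:volume}, and the constants $c_\eps$ cancel. As $\eps\to0$, the functions $\chi_\eps(\xi)\in[0,1]$ tend pointwise to $1$. By dominated convergence and \eqref{eq:Lambda},
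\begin{align*}
\lim_{\eps\to0+}2V_\eps=\int_{\Sigma_\Omega\cup\Sigma_{\Omega^*}}H\dd a
&+\frac12\int_\D\Big|\frac{f''}{f'}\Big|^2\dd^2\zeta+\frac12\int_{\D^*}\Big|\frac{g''}{g'}\Big|^2\dd^2\zeta\\
&+2\pi\log\Big|\frac{f'(0)}{g'(\infty)}\Big| .
\end{align*}
So $V(\gamma)$ exists and is finite. The last three terms add up to $\frac12\Liou(\gamma)$, and therefore $4V_R(\gamma)=\Liou(\gamma)$. \qed

\end{document}
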